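# From the double hairpin to the Alt–Caffarelli cone: a global branch of periodic solutions of the one-phase problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Basulto and Kamburov constructed small periodic perturbations of the product of the double hairpin with a line, solving the one-phase Bernoulli problem in $\mathbb R^3$. We prove that this bifurcation is global and determine how the branch ends. Every neck-to-bulge ratio in $(0,1)$ occurs along a continuous path of smooth periodic solutions. At the end of the path the necks pinch off in Alt–Caffarelli cone singularities. Rescaling a neck gives a smooth, axially symmetric entire solution asymptotic to that cone, as predicted by Liu, Wang and Wei.

## 1. Introduction and results

A *solution* is a continuous function $U\ge0$ on Euclidean space whose positive phase $\Omega=\{U>0\}$ has smooth nonempty boundary $\Gamma$ and lies locally on one side of it, with $U\in C^\infty(\overline\Omega)$ and
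$$\Delta U=0\ \text{ in }\Omega,\qquad |\nabla U|=1\ \text{ on }\Gamma .$$
In $\mathbb R^3$ we write $X=(x,y,t)$ and $\rho=(x^2+y^2)^{1/2}$. The double hairpin of Hauswirth, Hélein and Pacard [HHP] is
$$u_0(x,y)=\operatorname{Re}\cosh\zeta,\qquad x+iy=\zeta+\sinh\zeta,\quad |\operatorname{Im}\zeta|<\pi/2 .$$
Its positive phase is $\{|y|<f_0(x)\}$, where $f_0=\pi/2+\cosh x$. We regard $u_0$ as a solution in $\mathbb R^3$ independent of $t$.

### Previous results

Basulto and Kamburov [BK, Theorem 1.1] proved that $t$-periodic solutions bifurcate from $u_0$ at a certain period $T_0$. Their free boundaries are $C^{2,\alpha}$-small graphs over that of $u_0$. Similar families near round cylinders are due to Fall–Minlend–Weth [FMW] and Minlend–Weth–Wu [MWW]. In higher dimensions, [BK, Theorem 1.2] gives bifurcation from nondegenerate bases, and Liu–Wang–Wei–Yang [LWWY] have since proved nondegeneracy and uniqueness of the two-ended base constructed in [LWW]. All these bifurcation results are local: the amplitude is small and is not quantified.

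Put $r=(x^2+t^2)^{1/2}$, and let $\omega>0$ solve $\omega\tanh\omega=1$. The Alt–Caffarelli cone [AC] is
$$U_{AC}=\max(A,0),\qquad A=\frac{|X|-y\operatorname{arsinh}(y/r)}{\omega\cosh\omega}.$$
Its positive phase is $\{|y|<r\sinh\omega\}$. Liu, Wang and Wei [LWW, Remark 2] predicted two families of smooth axially symmetric solutions asymptotic to it; see also Jerison–Kamburov [JK, Question 8.9]. Smooth solutions asymptotic to *minimizing* cones are known [DJS], but $U_{AC}$ is unstable. To my knowledge, neither predicted family had been constructed in $\mathbb R^3$.

### New results

Call $(T,U)$ **admissible** if $T>0$, $U$ is a solution in $\mathbb R^3$, and:

- **(A1)** $U$ is even in each of $x,y,t$ and $T$-periodic in $t$.
- **(A2)** $\Omega=\{|y|<f(x,t)\}$ for a smooth function $f:\mathbb R^2\to(0,\infty)$.
- **(A3)** In $\Omega$, $U_x\ge0$ for $x>0$, $U_y\le0$ for $y>0$, and $U_t\ge0$ for $0<t<T/2$.

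The neck and bulge half-widths are $\ell_-=f(0,0)$ and $\ell_+=f(0,T/2)$. Their ratio $\sigma=\ell_-/\ell_+\in(0,1]$ is scale invariant. Admissible pairs carry the topology of convergence of $T$ and locally uniform convergence of $U$.

**Theorem A (the global branch).** *There is a continuous path $(T_s,U_s)$, $s\in[0,\infty)$, of admissible pairs, starting at $(T_0,u_0)$, with the following properties.*

1. *For $s>0$, $\partial_tU_s>0$ in $\{U_s>0\}\cap\{0<t<T_s/2\}$.*
2. *$\sigma(U_s)\to0$ as $s\to\infty$. In particular, every ratio in $(0,1)$ is attained.*
3. *$T_s$ and $\ell_+(U_s)$ lie between two positive absolute constants. There are bounded constants $b_s$ such that, for every $\beta\in(0,1)$ and uniformly in $s$,*
$$U_s=|x|-\log\rho-b_s+O(\rho^{-\beta})\quad\text{in }\{U_s>0\}\text{ as }\rho\to\infty .\tag{1.1}$$

The part of the path near $s=0$ gives the conclusion of [BK, Theorem 1.1].

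**Theorem B (the end of the branch).** *Every sequence $s_k\to\infty$ has a subsequence along which the following hold.*

1. *$T_{s_k}\to T_*>0$ and $U_{s_k}\to U_*$ locally uniformly. The limit is $T_*$-periodic, has an expansion (1.1), and is a classical solution away from the points $(0,0,jT_*)$, $j\in\mathbb Z$. At these points the two sheets of its free boundary meet, and $U_*(RX)/R\to U_{AC}$ as $R\to0$.*
2. *With $\varepsilon_k=\ell_-(U_{s_k})$, the functions $U_{s_k}(\varepsilon_kX)/\varepsilon_k$ converge locally uniformly to a smooth entire solution $V$. It is axially symmetric about the $y$-axis, and $V(RX)/R\to U_{AC}$ as $R\to\infty$. Its positive phase is $\{|y|<g(r)\}$, where $g(0)=1$, $g'>0$ for $r>0$, and*
$$g(r)=r\sinh\omega+O(r^{-\delta})\quad\text{as }r\to\infty,\text{ for every }\delta<1/2 .$$

The dilates of $V$ form the first of the two families predicted in [LWW], in dimension three. I do not prove uniqueness of the path or of the limits, and I do not treat higher dimensions.

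Continuing a branch while preserving its nodal pattern goes back to Rabinowitz [Ra], and the use of analyticity to Dancer [Da]. The overall scheme is modelled on the theory of extreme Stokes waves [AFT]. The main work here is the a priori estimates. The three monotonicities in (A3) make $U$ locally stable away from a discrete set, so the curvature estimate of [CFFS] applies. A conserved flux then controls the noncompact ends uniformly.

## 2. Tools

Constants $c,C,c_i,\dots$ are positive and absolute unless a dependence is indicated. We write $h=O^*(\rho^\mu)$ if $|D^kh|\le C_k\rho^{\mu-k}$ for all $k\ge0$; these constants may depend on the exponents.

On $\Gamma$ let $\nu=-\nabla U$ and $H=-U_{\nu\nu}$. A *Jacobi field* is a harmonic function $w$ in $\Omega$ with $w_\nu=Hw$ on $\Gamma$. Translations, rotations and dilations of $U$ generate Jacobi fields. For a compactly supported $\zeta$, integration by parts gives
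$$\int_\Omega|\nabla(w\zeta)|^2-\int_\Gamma H(w\zeta)^2=\int_\Omega w^2|\nabla\zeta|^2 .\tag{2.1}$$
Thus, if $S$ is open and $w>0$ on $\overline\Omega\cap S$, then $U$ is *stable* in $S$, meaning that $\int_\Gamma H\phi^2\le\int_\Omega|\nabla\phi|^2$ for all $\phi\in C_c^\infty(S)$.

If $w,w_0$ are Jacobi fields and $w_0>0$, then $q=w/w_0$ satisfies
$$\Delta q+2\nabla\log w_0\cdot\nabla q=0\ \text{ in }\Omega,\qquad q_\nu=0\ \text{ on }\Gamma .\tag{2.2}$$

We use the following known results. The linear theory of [BK] is recalled in Section 5.

- **(K1)** [KW, Proposition A.5]. Entire solutions satisfy $|\nabla U|\le1$.
- **(K2)** [CFFS, Corollary 1.7]. A classical stable solution in $B_1\subset\mathbb R^3$ with $0\in\Gamma$ satisfies $|D^2U|\le C$ in $\Omega\cap B_{1/2}$.
- **(K3)** [BK, Proposition 2.1]. Suppose $Q\in\Gamma$ and $|D^2U|\le C_0/R$ in $\Omega\cap B_R(Q)$. In a ball $B_{cR}(Q)$, the component of the positive phase adjacent to $Q$ is the region on one side of a graph over the tangent plane. After rescaling by $R$, this graph and $U$ are bounded in each $C^k$. The constants depend only on $C_0$ and $k$.
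- **(K4)** [Tr]. A planar solution with connected positive phase and finitely many boundary components is, up to similarity, the half-plane solution, the disk-complement solution, or $u_0$.
- **(K5)** [PZ, Theorem 1.6]. Let $Y$ be one-homogeneous on $\mathbb R^3$ and a classical solution away from $0$. If $\{Y>0\}\cap\mathbb S^2$ is a smooth annulus, then $Y$ is a rotation of $U_{AC}$.

Fact (K5) is used only for Theorem B.

## 3. Curvature, widths and flux

Let $(T,U)$ be admissible. On $\Gamma^+=\{y=f(x,t)\}$,
$$\nabla U=(f_x,-1,f_t)/\sqrt{1+|\nabla f|^2}.\tag{3.1}$$
Hence $f$ is nondecreasing in $x\ge0$ and in $t\in[0,T/2]$. Also $U_x\not\equiv0$. Otherwise $U$ would be harmonic on $\{|y|<f(t)\}$, whose closure is compact modulo the period, and would vanish on its boundary.

**Lemma 3.1.** *Let $(w,S)$ be one of $(U_x,\{x>0\})$, $(-U_y,\{y>0\})$, or, if $U_t\not\equiv0$, $(U_t,\{0<t<T/2\})$. Then $w>0$ on $\overline\Omega\cap S$. On $\overline\Omega\cap\partial S$, the derivative of $w$ along the inner normal of $S$ is positive.*

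*Proof.* The first assertion follows from the strong maximum principle and Hopf's lemma, since $w_\nu=Hw$.

Let $z$ be the signed distance to a wall of $S$. Since $w$ is odd in $z$, the function $q=w/z$ is smooth, even and nonnegative near the wall. It satisfies
$$\Delta q+\frac2z q_z=0,\qquad q_\nu=\Big(H-\frac{\nu\cdot\nabla z}{z}\Big)q,$$
and the boundary coefficient is smooth. Substitute $z=|\xi|$ with $\xi\in\mathbb R^3$. Then $q$ becomes a nonnegative, nonzero harmonic function with a Robin condition on a smooth domain in $\mathbb R^5$. The same two principles give $q>0$ at $\xi=0$. ∎

Let $d(X)$ be the distance from $X$ to the set $\{(0,0,kT/2):k\in\mathbb Z\}$, so that $d\ge\rho$. The ball $B_{d(X)/2}(X)$ lies in a reflected or translated copy of one of the three regions $S$. Thus, if $U_t\not\equiv0$, then $U$ is stable in this ball. Facts (K1)–(K3) and interior estimates give
$$|D^kU|\le C_kd^{1-k}\quad\text{in }\overline\Omega,\qquad k\ge1.\tag{3.2}$$
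Near $Q\in\Gamma^+$, the surface $\Gamma^+$ contains a graph over a disc of radius $c\,d(Q)$ in its tangent plane, with second derivatives at most $C/d(Q)$. In particular, there is $c_0\in(0,1)$ with the following property.

**(S)** *If $e$ is a unit tangent vector at $Q\in\Gamma^+$ and $0\le s\le c_0d(Q)$, then some point of $\Gamma^+$ lies within $s/10$ of $Q+se$.*

For $|t|\le T/2$ put $\Lambda(x,t)=\ell_-+|x|+|t|$.

**Lemma 3.2.** *If $U_t\not\equiv0$, then*

*(a) $f\ge c\Lambda$;*

*(b) $cT\le\ell_+\le CT$;*

*(c) $f\le C\Lambda$ for $|x|\le cT$.*

*Proof.* (a) Let $P=(x,0,t)$ and $Q=(x,f(x,t),t)$. Suppose $f(x,t)\le\varepsilon d(P)$ for a small absolute $\varepsilon$. Since $U_y(P)=0$, (3.2) gives $|U_y(Q)|\le C\varepsilon$. So some unit tangent vector at $Q$ has $y$-component at most $-1/2$. Applying (S) with $s=4f(x,t)$ gives a point of $\Gamma^+$ with $y<0$, which is impossible.

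Thus $f\ge c(|x|+|t|)$ for $|t|\le T/4$. Monotonicity in $t$ and the bound $f\ge\ell_-$ give (a).

(b) The lower bound follows from (a). At $(0,\ell_+,T/2)$ the normal is $e_y$ and $d=\ell_+$. Hence
$$\ell_+/2\le f\le2\ell_+\quad\text{on the disc of radius }c_1\ell_+\text{ about }(0,T/2).\tag{3.3}$$
If $T\ge c_1\ell_+$ we are done. Otherwise $\ell_-\ge\ell_+/2$, so $|H|\le C/\ell_+$ on all of $\Gamma$.

In that case let $S=\{0<t<T/2\}$ and $\phi=e^{-\varepsilon\rho}U_t$. Then $\phi\in H^1(\Omega\cap S)$, and $\phi$ vanishes on the walls of $S$. With norms in $L^2(\Omega\cap S)$,
$$\int_{\Gamma\cap S}\phi^2=-\int_{\Omega\cap S}\nabla(\phi^2)\cdot\nabla U\le2\|\phi\|\,\|\nabla\phi\| .$$
Each line parallel to $e_t$ that meets $\Omega\cap S$ does so in an interval ending at $t=T/2$. Therefore $\|\phi\|\le\frac T2\|\nabla\phi\|$. Identity (2.1), applied in the slab, now gives
$$\|\nabla\phi\|^2=\int_{\Gamma\cap S}H\phi^2+\varepsilon^2\|\phi\|^2\le\Big(\frac{CT}{\ell_+}+\frac{\varepsilon^2T^2}{4}\Big)\|\nabla\phi\|^2 .$$
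Letting $\varepsilon\to0$ gives $\ell_+\le CT$.

(c) Let $\ell_-\le Y\le\ell_+$, and choose $t_1$ with $f(0,t_1)=Y$. The vector $e_x$ is tangent at $(0,Y,t_1)$. By (S) and monotonicity, $f(x_1,0)\le2Y$ for $x_1=c_0Y/2$.

The vector $e_t$ is tangent at $(x_1,f(x_1,0),0)$. Apply (S) there with $s=c_2Y\le\min(c_0x_1,T/4)$, which is possible by (b). We obtain a point of $\Gamma^+$ with $x\ge x_1/2$, $s/2\le t\le T/2$ and $y\le3Y$. By monotonicity, $f\le3Y$ on a square $[0,c_3Y]^2$.

Given $(x,t)$, take $Y=\ell_-+(|x|+|t|)/c_3$. If $Y\le\ell_+$, then $f(x,t)\le3Y$. Otherwise (3.3) gives $f(x,t)\le f(x,T/2)\le2Y$ for $|x|\le c_1\ell_+$. ∎

**The flux.** The vector field $(1+|\nabla U|^2)e_x-2U_x\nabla U$ is divergence free in $\Omega$ and tangent to $\Gamma$. Its first component is
$$j=1-U_x^2+U_y^2+U_t^2\ge0 .$$
By periodicity, the number
$$a=\frac1{2\pi T}\int_0^T\!\!\int_{|y|<f(x,t)}j\,dy\,dt\tag{3.4}$$
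does not depend on $x$. It scales like a length. On $\{x=0\}$ we have $1\le j\le2$, so Lemma 3.2 gives $cT\le a\le CT$ when $U_t\not\equiv0$.

Define
$$\mathcal N=\{(T,U)\text{ admissible}:\ U_t\not\equiv0,\ a=1\}.$$
We have shown that
$$c\le T\le C\quad\text{and}\quad c\le\ell_+\le C\qquad\text{on }\mathcal N.\tag{3.5}$$

## 4. Uniform asymptotics and compactness

**Proposition 4.1.** *There is an absolute $R_0$ such that for each $(T,U)\in\mathcal N$ there is $b$, with $|b|\le C$, for which*
$$U=x-\log\rho-b+O^*(\rho^{-\beta})\quad\text{in }\overline\Omega\cap\{x\ge0,\ \rho\ge R_0\}\tag{4.1}$$
*for every $\beta\in(0,1)$. Moreover, $\Gamma\cap\{x\ge0,\ y\ge R_0\}$ is a graph*
$$x=\log y+b+O^*(y^{-\beta}).\tag{4.2}$$
*The constants are uniform over $\mathcal N$.*

*Proof.* We work in $x\ge0$. All limits as $\rho\to\infty$ below are uniform over $\mathcal N$.

*Step 1: flatness.* Let $X\in\overline\Omega$ have large $\rho$, and put $\kappa=j(X)\le2$. By (3.2) and (K3), $j\ge\kappa/2$ on a subset of $\Omega\cap B_{\rho/2}(X)$ of volume at least $c(\kappa\rho)^3$. By (3.4) and (3.5), the integral of $j$ over $\Omega\cap B_{\rho/2}(X)$ is at most $C\rho^2$. Hence $\kappa^4\le C/\rho$.

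Since $0\le U_x\le1$, we have $|\nabla U-e_x|^2\le j$. Thus $\nabla U\to e_x$, and interpolation with (3.2) gives $\rho|D^2U|\to0$. By (3.1), $f_x\to\infty$ as $x\to\infty$. Therefore $x/y\to0$ on $\Gamma^+$.

*Step 2: a rate.* Integrating $U_{tt}$ along a segment ending at $t=T/2$ gives $|U_t|\le C/\rho$.

Set $\gamma=(1+\beta)/2$. Choose $\mu\in(\gamma,1)$ and $\delta>0$ with $\mu\pi/2+\delta<\pi/2$. In the quadrant $x,y\ge0$ put
$$B=\rho^{-\gamma}\cos(\mu\theta+\delta),\qquad\theta=\arctan(x/y).$$
Then $B\ge c\rho^{-\gamma}$ and $\Delta B=(\gamma^2-\mu^2)\rho^{-2}B$. By Step 1, for $\rho\ge R(\beta)$,
$$\Delta B+2\nabla\log U_x\cdot\nabla B<0\ \text{ in }\Omega,\qquad B_\nu=(\mu\sin\delta+o(1))\rho^{-\gamma-1}>0\ \text{ on }\Gamma^+ .$$
The quotient $q=-U_y/U_x$ solves (2.2), vanishes on $y=0$, and tends to $0$ at infinity. Choose $C$ with $CB\ge q$ on $\rho=R(\beta)$. The strict inequalities prevent the $t$-periodic function $CB-q$ from having a negative minimum. Hence $|U_y|\le C\rho^{-\gamma}$.

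Schauder estimates for the Robin problem at scale $\rho$ give $U_y,U_t=O^*(\rho^{-\gamma})$. Using $U_{xx}=-U_{yy}-U_{tt}$ and integrating in $x$ from infinity, we get
$$\nabla U-e_x=O^*(\rho^{-\gamma}).$$

*Step 3: the expansion.* Since $U_x\ge1/2$ for large $\rho$, we may use $s=U$ as a coordinate and write $x=s+h(s,y,t)$. Put $\hat\rho=(s^2+y^2)^{1/2}$. We have $U\le\ell_++x$ and, by Step 1, $x\le C+|y|+2U$. So $h$ is defined on $\{s\ge0,\ \hat\rho\ge C\}$, it is uniformly bounded on bounded sets, and $\hat\rho$ is comparable to $\rho$. By Step 2, $h=O^*(\hat\rho^{1-\gamma})$.

The equations for $h$ are
$$\frac{1+h_y^2+h_t^2}{(1+h_s)^2}h_{ss}-2\,\frac{h_yh_{ys}+h_th_{ts}}{1+h_s}+h_{yy}+h_{tt}=0,\qquad 2h_s=h_y^2+h_t^2-h_s^2\ \text{ on }s=0 .$$
Therefore
$$\Delta h=O^*(\hat\rho^{-2-\beta}),\qquad h_s|_{s=0}=O^*(\hat\rho^{-1-\beta}).\tag{4.3}$$

Average $h$ over $t$, reflect evenly in $s$, and cut off on a fixed large disc. The result $\bar h$ is a function on $\mathbb R^2$. Its Laplacian is a measure $\mathfrak m$ with area density $O((1+\hat\rho)^{-2-\beta})$ and line density $O((1+|y|)^{-1-\beta})$ on $\{s=0\}$. For large $|p|$,
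$$\int\Big|\log\frac{|p-p'|}{|p|}\Big|\,d|\mathfrak m|(p')\le C|p|^{-\beta}.$$
Indeed, on $|p'|<|p|/2$ the integrand is at most $2|p'|/|p|$, and the rest of the integral is estimated by scaling. So the logarithmic potential of $\mathfrak m$ equals $a'\log\hat\rho+O(\hat\rho^{-\beta})$, with $|a'|\le C$. It differs from $\bar h$ by an entire harmonic function of sublinear growth, that is, by a constant $b$. Evaluating at the origin gives $|b|\le C$.

Since $|h-\bar h|\le T\sup_t|h_t|\le C/\hat\rho$, we obtain $h=a'\log\hat\rho+b+O(\hat\rho^{-\beta})$. Schauder estimates and (4.3) improve $O$ to $O^*$. Finally, $\log\hat\rho=\log\rho+O^*(\rho^{-\gamma})$. This proves (4.1) and (4.2) with the factor $a'$ in front of the logarithms.

*Step 4: the coefficient.* The expansion gives $j=2a'x/\rho^2+O(\rho^{-1-\beta})$. Let $x\to\infty$ in (3.4). Since $f/x\to\infty$, we find $a'=a=1$. ∎

The explicit formula for $u_0$ shows that it satisfies (4.1) and (4.2) with $b=\log2$. By the computation in Step 4 its flux is $1$. Since $\partial_xu_0-i\partial_yu_0=\tanh(\zeta/2)$, the pair $(T,u_0)$ is admissible for every $T$.

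**Proposition 4.2.** *For $(T,U)\in\mathcal N$, $|x|\le K$, $|t|\le T/2$, $|y|\le f(x,t)$ and $k\ge1$,*
$$c\Lambda\le f\le C_K\Lambda,\qquad |D^kf(x,t)|+|D^kU(x,y,t)|\le C_{k,K}\Lambda^{1-k}.\tag{4.4}$$

*Proof.* The bounds on $f$ follow from Lemma 3.2, (3.5) and (4.2).

For the derivatives of $U$, fix a small $c'$. If $|y|\ge c'\Lambda$, use (3.2). If $|y|<c'\Lambda$, then $B_{c'\Lambda}(X)\subset\Omega$ by Lemma 3.2(a), and interior estimates apply.

It remains to bound $w=-U_y$ from below on $\Gamma^+$, since the estimates on $D^kf$ then follow by differentiating $\nabla f=(U_x,U_t)/w$. The function $w$ is a positive Jacobi field in $\{y>0\}$. By (K3) and the Harnack and Schauder estimates for the Robin problem,
$$|\nabla\log w|\le C/y\quad\text{on }\Gamma^+.\tag{4.5}$$

Let $x,t\ge0$ and $\Lambda=\Lambda(x,t)$. Consider the rectangle
$$[x,x+\Lambda]\times[t/2,\min(t+\Lambda,T/2)].$$
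Its side lengths and the values of $f$ on it are comparable to $\Lambda$, with constants depending on $K$. As $f_x,f_t\ge0$ there, the mean of $|\nabla f|$ is at most $C_K$. So $w\ge c_K$ above some point of the rectangle.

Join that point to $(x,t)$ by two segments parallel to the axes. By monotonicity, the lift of this path to $\Gamma^+$ has length at most $C_K\Lambda$. Integrating (4.5) along it gives $w\ge c_K$ above $(x,t)$. ∎

Let $\overline{\mathcal N}$ be the closure of $\mathcal N$ in the space of admissible pairs.

**Corollary 4.3.** *The function $\sigma:\overline{\mathcal N}\to(0,1]$ is continuous and proper. Convergence in $\overline{\mathcal N}$ is locally smooth up to the free boundary, and (3.5), (4.1), (4.2), (4.4) hold on $\overline{\mathcal N}$. Every element of $\overline{\mathcal N}\setminus\mathcal N$ has the form $(T,u_0)$.*

*Proof.* Take a sequence in $\mathcal N$ with $\ell_-$ bounded below. By (3.5) and (4.4), along a subsequence the periods converge, and $f_k$ and $U_k(x,\xi f_k(x,t),t)$, $|\xi|\le1$, converge locally smoothly. The limit $U$ is nonnegative and harmonic in $\{|y|<f\}$ with unit gradient on the boundary, so it is positive there. It is admissible, has $a=1$, and inherits the estimates.

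Since $U(0)\le\ell_-$, every sequence converging to an admissible pair has $\ell_-$ bounded below. This proves the first two assertions.

A limit independent of $t$ is similar to $u_0$ by (K4). Conditions (A1) and (A2) fix its position, and $a=1$ fixes its scale. ∎

## 5. A chart around a compact family

### The linear theory

Fix $\alpha,\beta\in(0,1)$. Let $\Omega_0,\Gamma_0\subset\mathbb R^3$ be the positive phase and free boundary of $u_0$, with third coordinate $\tau$.

On $\overline{\Omega}_0$ or $\Gamma_0$, the $C^{k,\alpha}_\mu$ norm of $v$ is $\sup_X R^\mu\|v(R\,\cdot)\|_{C^{k,\alpha}}$. Here $R=1+\rho(X)$, and the norm is taken over the rescaled part of the domain in $B_{R/4}(X)\cap\{x\ge0\}$. Using functions that are even in $x,y,\tau$ and $1$-periodic in $\tau$, set
$$\mathcal X=\mathbb R\oplus C^{2,\alpha}_\beta(\overline\Omega_0),\qquad\mathcal Z=C^{0,\alpha}_{\beta+2}(\overline\Omega_0)\times C^{1,\alpha}_{\beta+1}(\Gamma_0).$$
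Let $L_T=(\partial_x^2+\partial_y^2+T^{-2}\partial_\tau^2,\ \partial_\nu-H)$ be the Jacobi operator of $u_0$.

**(K6)** [BK, Theorem 5.1 and Proposition 7.2]. *For each $T>0$, the operator $L_T:\mathcal X\to\mathcal Z$ is Fredholm of index zero. There is a rapidly decaying function $w_1(x,y)$, positive up to the boundary, such that $\ker L_T$ is spanned by $w_1\cos2\pi k\tau$ if $T=kT_0$ with $k\ge1$ an integer. The kernel is trivial for all other $T$. At $T=T_0$, the element $(\partial_TL_T)(w_1\cos2\pi\tau)$ is not in the range of $L_T$.*

In [BK] the kernel is computed at $T=T_0$. The same Fourier expansion gives it for all $T$. The zero mode vanishes by [BK, Proposition 3.3]. The $k$-th mode is an $L^2$ eigenfunction of the planar Robin problem with eigenvalue $-(2\pi k/T)^2$. That problem has only one negative eigenvalue, $-(2\pi/T_0)^2$, and it is simple [BK24].

### Construction of the chart

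Normal graphs over $\Gamma_0$ need not cover solutions of large amplitude. We use instead the normal rays of a convex set lying in all the zero phases.

By (4.4), there is $Y_0$ such that $f<Y_0$ on $|x|\le1$, for $u_0$ and for all of $\overline{\mathcal N}$. Choose a closed convex set $G\subset\mathbb R^2$ with smooth boundary, symmetric in $x$, such that
$$\{|x|\le1,\ y\ge Y_0+1\}\subset G\subset\{|x|\le1,\ y\ge Y_0\}.$$
Every point outside $G$ is uniquely $p+\xi n(p)$, where $p\in\partial G$, $\xi>0$, and $n$ is the outer normal.

Along each ray, $y$ is nonincreasing and $|x|$ is nondecreasing. By Lemma 3.1, the derivative of $y-f(x,t)$ along the ray is negative. This function is positive at $\xi=0$ and tends to $-\infty$. Hence $\Gamma^+$ is a smooth graph $\xi=\psi(p,t)>0$, and $n\cdot\nabla U>0$ on it.

Let $\psi_0(p)$ be the function corresponding to $u_0$, and put
$$\varphi(p,\tau)=\psi(p,T\tau)-\psi_0(p).$$
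We identify $\partial G\times\mathbb R$ with the upper component of $\Gamma_0$ along the rays. For $y\ge Y_0+1$ the rays are parallel to $e_x$, so (4.2) gives $\varphi=b-\log2+O^*(y^{-\beta})$.

Now fix a compact set $\mathcal K\subset\overline{\mathcal N}$, possibly empty. Let $\xi_*(p)\in(0,\infty]$ be the parameter at which the ray reaches $y=0$. On $\mathcal K$ the functions $\varphi$ are uniformly bounded and smaller than $\xi_*-\psi_0$. By compactness, there are $\vartheta\in(0,1)$ and a smooth symmetric function $m(p)$ such that
$$0<m<\xi_*-\psi_0,\qquad m=y\ \text{ for large }y,\qquad\varphi<\vartheta m\ \text{ on }\mathcal K .$$
Choose a smooth $\chi_0$, equal to $1$ near $(-\infty,0]$ and to $0$ near $[1,\infty)$, with $-1/\vartheta\le\chi_0'\le0$. In $\overline\Omega_0\cap\{y\ge0\}$ put $\chi=\chi_0((\xi-\psi_0)/m)$. This function vanishes near $y=0$.

For $v\in\mathcal X$ let $\varphi_v=-v|_{\Gamma_0}$, extended constantly along the rays. With $z=(x,y)$, define
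$$\eta_v=\chi\varphi_v,\qquad\Psi(z,\tau)=(z+\eta_vn,\ T\tau),\qquad U_{T,v}\circ\Psi=u_0+v+\eta_v ,$$
and extend to $y<0$ by reflection. We restrict $v$ to
$$\mathcal O=\{v\in\mathcal X:\ -\psi_0<\varphi_v<\vartheta m\}.$$
This set is open because $\psi_0$ and $m$ tend to infinity.

For $v\in\mathcal O$ we have $\partial_\xi(\xi+\chi\varphi_v)>0$. So $\Psi$ is a diffeomorphism of $\overline\Omega_0$ onto the closed region between $\{\xi=\psi_0+\varphi_v\}$ and its mirror image. The function $U_{T,v}$ vanishes on the boundary of that region, and we extend it by zero. Put
$$F(T,v)=\Big((\Delta U_{T,v})\circ\Psi,\ \ \tfrac12\big(1-|\nabla U_{T,v}|^2\big)\circ\Psi\big|_{\Gamma_0}\Big).$$

**Lemma 5.1.** *The map $F:(0,\infty)\times\mathcal O\to\mathcal Z$ is real analytic, and $F(T,0)=0$. If $F(T,v)=0$, then $U_{T,v}$ is a solution satisfying (A1).*

*Proof.* On bounded sets, $F$ is a rational expression in $T$ and the derivatives of $v$ and $\eta=\eta_v$, with nonvanishing denominators.

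For $x>0$ and $\rho$ large we have $\Psi=(x+\eta,y,T\tau)$ and $(U_{T,v}-x)\circ\Psi=Z:=u_0-x+v$. The Euclidean derivatives pull back to
$$D_x=(1+\eta_x)^{-1}\partial_x,\qquad D_y=\partial_y-\eta_yD_x,\qquad D_t=T^{-1}(\partial_\tau-\eta_\tau D_x).$$
In this region, therefore,
$$F=\Big(\sum_iD_i^2Z,\ \ -D_xZ-\tfrac12\sum_i(D_iZ)^2\Big).$$
The map $v\mapsto\nabla\eta_v$ is bounded and linear into $C^{1,\alpha}_1$. The function $u_0-x$ is harmonic with gradient $O^*(\rho^{-1})$. On $\Gamma_0$,
$$\partial_x(u_0-x)=-\tfrac12|\nabla(u_0-x)|^2=O^*(\rho^{-2}).$$
Hence every term has the decay required in $\mathcal Z$. Analyticity follows because products are bounded multilinear maps and inversion is analytic in the algebra $C^{1,\alpha}_0$.

Let $F(T,v)=0$. Then $U_{T,v}$ is harmonic, periodic and bounded below in $\Psi(\Omega_0)$. Apply the maximum principle to $U_{T,v}+\varepsilon\log|z-(0,Y_0+2)|$ and let $\varepsilon\to0$. This gives $U_{T,v}\ge0$, and hence $U_{T,v}>0$ in $\Psi(\Omega_0)$. Smoothness up to the boundary follows from [KN]. ∎

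Let $\mathcal V$ be the set of pairs in $\overline{\mathcal N}$ with $\varphi<\vartheta m$. It contains $\mathcal K$ and $\overline{\mathcal N}\setminus\mathcal N$. Each pair in $\mathcal V$ equals $(T,U_{T,v})$ for exactly one $v$, namely
$$v=U\circ\Psi-u_0-\chi\varphi .$$
By (4.1) and (4.2), this $v$ lies in $\mathcal X$.

Those expansions also hold uniformly with an exponent larger than $\beta$. Together with locally smooth convergence, this shows that $\varphi$ and $v$ depend continuously on the pair in the weighted norms. Conversely, $U_{T,v}$ depends continuously on $(T,v)$. So $\mathcal V$ is open in $\overline{\mathcal N}$, and we identify it homeomorphically with a subset of $F^{-1}(0)$.

**Lemma 5.2.** *At points of $\mathcal V$, and at all points $(T,0)$, the derivative $D_vF$ is Fredholm of index zero.*

*Proof.* Let $U=U_{T,v}$, and let $L$ be the pullback by $\Psi$ of its Jacobi operator $(\Delta,\partial_\nu-H)$. A variation $\dot v$ moves points with velocity $\eta_{\dot v}n$. The resulting variation $w$ of $U$ at a fixed point of space satisfies
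$$w\circ\Psi=M\dot v:=\dot v-\kappa\,\dot v|_{\Gamma_0},\qquad\kappa=\chi\,\big(1-n\cdot(\nabla U\circ\Psi)\big).$$
On $\Gamma$, the function $w$ equals the normal velocity, and $\nabla|\nabla U|^2=2H\nu$. Hence $D_vF=LM$.

We have $\kappa=O^*(\rho^{-1})$, and $1-\kappa=n\cdot(\nabla U\circ\Psi)>0$ on $\Gamma_0$. So $M$ is an isomorphism of $\mathcal X$, with inverse $w\mapsto w+\kappa\,(w/(1-\kappa))|_{\Gamma_0}$.

Each operator $L^\theta=(1-\theta)L_T+\theta L$, $0\le\theta\le1$, is elliptic with an oblique boundary condition. By (4.1) and the formulas for $D_i$, the operator $L^\theta-L_T$ has norm $O(1/R)$ on functions in $C^{2,\alpha}_\beta$ supported in $\{\rho\ge R\}$.

By (K6), for some $R_1$ and all $w\in C^{2,\alpha}_\beta$,
$$\|w\|\le C\|L_Tw\|+C\sup_{\rho\le R_1}|w| .$$
Apply this to $w$ multiplied by a cutoff that vanishes for $\rho\le R$ and equals $1$ for $\rho\ge2R$. For $R$ large, the term involving $L^\theta-L_T$ can be absorbed. Local Schauder estimates on the remaining bounded region then give
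$$\|w\|\le C\|L^\theta w\|+C\sup_{\rho\le8R}|w| ,$$
with constants depending on $(T,v)$. The last term is compact, by periodicity. So each $L^\theta$ is semi-Fredholm on $C^{2,\alpha}_\beta$, and hence on $\mathcal X$. Its index is independent of $\theta$ and therefore equals zero. ∎

**Lemma 5.3.** *Every zero of $F$ sufficiently close to a point of $\mathcal V\cap\mathcal N$ belongs to $\mathcal N$.*

*Proof.* Write $U=U_{T,v}$. There is $R$ such that $U_x\circ\Psi\ge1/2$ on $\{x\ge R\}$ for all nearby zeros.

The set $\overline\Omega_0\cap\{|x|\le R\}$ is compact modulo the period. On it, $\nabla U\circ\Psi$ depends continuously on $(T,v)$ in $C^1$. In the coordinates $(x,y/f_0(x),\tau)$ this set is a box. The walls in Lemma 3.1 are coordinate planes, and the corresponding derivatives of $U$ vanish on them by symmetry. Lemma 3.1 therefore shows that the signs in (A3) persist on this set.

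On $\Psi(\{x\ge R\})$, consider $-U_y/U_x$ for $y>0$ and $U_t/U_x$ for $0<t<T/2$. These quotients solve (2.2), vanish on the respective walls, tend to $0$ at infinity, and are nonnegative on $\Psi(\{x=R\})$. By the maximum principle and Hopf's lemma they are nonnegative. This proves (A3).

Hopf's lemma now gives $U_y<0$ on $\overline\Omega\cap\{y>0\}$. Each half-line in the direction $e_y$ starting on $\{y=0\}$ begins in $\Omega$ and ends in the zero phase. So it crosses $\Gamma$ exactly once, transversally, which proves (A2).

Finally, $\nabla U=e_x-\nabla\log\rho+O(\rho^{-1-\beta})$ for $x>0$. Step 4 of Proposition 4.1 gives $a=1$, and $U_t\not\equiv0$ by continuity. ∎

## 6. Proof of Theorem A

Let $P_0=(T_0,u_0)$ and $z_0=(0,f_0(0))$. The ray through $z_0$ has direction $-e_y$. So in every chart
$$v(z_0,\tau)=f(0,T\tau)-f_0(0)\quad\text{on }\mathcal V.\tag{6.1}$$
The bounded linear functional $\Theta(v)=v(z_0,\frac12)-v(z_0,0)$ thus equals $\ell_+-\ell_-$ on $\mathcal V$. By Lemma 3.1 it is positive on $\mathcal V\cap\mathcal N$.

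**Step 1: the local branch.** We have $D_vF(T,0)=L_TM_0$, where the isomorphism $M_0$ is independent of $T$ and preserves values at $z_0$. Put
$$W=-\frac{w_1\cos2\pi\tau}{2w_1(z_0)},\qquad v_*=M_0^{-1}W,$$
so that $\Theta(v_*)=1$. By (K6) and the Crandall–Rabinowitz theorem [CR], the zeros of $F$ near $(T_0,0)$ with $v\ne0$ are the points with $s\neq0$ of a smooth curve
$$(T(s),v(s)),\qquad v(s)=sv_*+o(s),\qquad\Theta(v(s))=s .$$
This curve is obtained by applying the implicit function theorem to $s^{-1}F(T,s(v_*+v'))$ with $v'\in\ker\Theta$. Consequently, for small $s\neq0$, the restriction of $F$ to $\{\Theta=s\}$ has invertible derivative at $(T(s),v(s))$.

Differentiating $U\circ\Psi=u_0+v+\eta_v$ in $\tau$ gives, along the curve,
$$T\,U_t\circ\Psi=v_\tau+(\eta_v)_\tau\big(1-n\cdot(\nabla U\circ\Psi)\big)=sW_\tau+o(s)$$
in $C^1$ on compact sets. The function $W_\tau$ is positive for $0<\tau<1/2$ and has nonzero $\tau$-derivative on both walls. Lemma 3.1 applies to $\partial_xu_0$ and $-\partial_yu_0$. The proof of Lemma 5.3 therefore shows that the curve lies in $\mathcal N$ for small $s>0$. In particular, $P_0\in\overline{\mathcal N}$.

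**Step 2: $\overline{\mathcal N}=\mathcal N\cup\{P_0\}$.** Suppose points $(T_i,v_i)$ of $\mathcal N$ converge to $(T,0)$. Then $D_vF(T,0)(v_i/\|v_i\|)\to0$. By the Fredholm property, a subsequence of $v_i/\|v_i\|$ converges to a nonzero kernel element $\bar v$.

By (K6), $T=kT_0$ and $\bar v(z_0,\tau)$ is a nonzero multiple of $\cos2\pi k\tau$. By (6.1) this function is monotone on $[0,1/2]$. Hence $k=1$, and the claim follows from Corollary 4.3.

Near $P_0$, the space $\overline{\mathcal N}$ is thus the half-arc $s\ge0$ from Step 1. Near any other point it is the zero set of an analytic Fredholm map, by Lemmas 5.1–5.3. Lyapunov–Schmidt reduction identifies this zero set locally with a finite-dimensional real analytic set, which is locally path connected [Lo]. So $\overline{\mathcal N}$ is locally path connected. The component $\mathcal C$ containing $P_0$ is therefore open, closed and path connected.

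**Step 3: $\mathcal C$ is not compact.** Suppose it is, and use the chart with $\mathcal K=\mathcal C$. On $\mathcal C$, the functional $\Theta$ vanishes only at $P_0$. By compactness and Step 1, for a small fixed $s>0$ the set $\mathcal C\cap\{\Theta=s\}$ is the single point $(T(s),v(s))$.

Cover the compact set $\mathcal C\cap\{\Theta\ge s\}$ by finitely many small balls centred on it, and let $\mathcal B$ be their union. Fredholm maps are locally proper. By Lemmas 5.2 and 5.3 we can therefore arrange that:

- $F$ is proper on $\overline{\mathcal B}$ and Fredholm of index one there;
- every zero of $F$ in $\overline{\mathcal B}$ belongs to $\mathcal C$.

In particular, $F$ has no zero on $\partial\mathcal B\cap\{\Theta\ge s\}$.

By the Sard–Smale theorem [Sm], $F|_{\mathcal B}$ has regular values $\zeta$ arbitrarily near $0$. (Only its local form on finitely many balls is used, so separability is not needed.) For small $\zeta$, properness shows that $F\ne\zeta$ on $\partial\mathcal B\cap\{\Theta\ge s\}$. Properness and the inverse function theorem also show that $F=\zeta$ has exactly one solution in $\mathcal B\cap\{\Theta=s\}$, and that this solution is nondegenerate within the hyperplane.

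Hence $F^{-1}(\zeta)\cap\mathcal B\cap\{\Theta\ge s\}$ is a compact one-dimensional manifold with exactly one boundary point. This is impossible. Since $\sigma$ is proper, we conclude that $\inf_{\mathcal C}\sigma=0$.

**Step 4: the path.** For $k\ge2$, the components of $\mathcal C\cap\{\sigma<1/k\}$ are open and path connected. Each has a boundary point with $\sigma=1/k$, because $\mathcal C$ is connected. Those with $\inf\sigma<1/(k+1)$ must therefore meet the compact set $\mathcal C\cap\{\sigma=1/(k+1)\}$, so there are only finitely many of them.

We can thus choose nested components $E_2\supset E_3\supset\cdots$, each with $\inf\sigma=0$. Pick $p_k\in E_k$. Join $P_0$ to $p_2$ in $\mathcal C$, and join $p_k$ to $p_{k+1}$ in $E_k$. Along the resulting path $\sigma\to0$.

Restart the path at its last visit to $P_0$. It then lies in $\mathcal N$ for all positive times. Lemma 3.1, (3.5) and Proposition 4.1 give the remaining assertions of Theorem A. ∎

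## 7. Proof of Theorem B

**Step 1: the limits.** By (3.5), $\varepsilon_k\to0$. The Lipschitz bound and (4.4) give a subsequential limit $U_*$, as in Corollary 4.3. It satisfies (4.1), and it satisfies (4.4) with $\ell_-=0$. So it is classical away from the points $(0,0,jT_*)$, where $U_*$ and its graph function vanish.

The estimates (4.4) with $K=1$ are scale invariant. They therefore also give a subsequential limit $V$ of $U_{s_k}(\varepsilon_k\cdot)/\varepsilon_k$. This is a smooth entire solution, even in each variable, with $xV_x\ge0$ and $tV_t\ge0$. Its graph function equals $1$ at the origin and satisfies (4.4) on all of $\mathbb R^2$, with $\Lambda=1+|x|+|t|$.

**Step 2: tangent cones.** For $Y=U_*$ with $R<T_*$, or for $Y=V$, consider the Weiss energy [We]
$$\mathcal W(R)=R^{-3}\int_{B_R}\big(|\nabla Y|^2+1_{\{Y>0\}}\big)-R^{-4}\int_{\partial B_R}Y^2 .$$
It satisfies
$$\mathcal W(R_2)-\mathcal W(R_1)=2\int_{B_{R_2}\setminus B_{R_1}}|X|^{-5}(X\cdot\nabla Y-Y)^2 .$$
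This formula uses stationarity under domain variations. That property extends across the singular point of $U_*$ by a cutoff argument, since the gradient is bounded.

The energy is bounded as $R\to0$ for $U_*$, and as $R\to\infty$ for $V$. So every blow-up of $U_*$ at $0$ and every blow-down of $V$ is one-homogeneous.

By (4.4), the convergence to such a limit is smooth up to the free boundary away from $0$. The limit has positive phase $\{|y|<f_\infty(x,t)\}$, with $f_\infty$ one-homogeneous, and smooth and positive away from the origin. Its link is thus a smooth annulus containing the equator $\{y=0\}$.

By (K5), the limit is a rotation of $U_{AC}$. The three reflection symmetries force its axis to be a coordinate axis. The axis lies in the zero phase, so it is the $y$-axis. Every such limit therefore equals $U_{AC}$. This proves part 1 and the blow-down assertion in part 2.

**Step 3: axial symmetry of $V$.** Write $x=r\cos\theta$, $t=r\sin\theta$ and $R=|X|$. The Jacobi field $w=xV_t-tV_x$ vanishes on $\{x=0\}$ and on $\{t=0\}$. By Step 2, $w=o(R)$. We work in
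$$\mathcal D=\overline{\{V>0\}}\cap\{x\ge0,\ t\ge0\}.$$

Fix $\mu\in(\sqrt3,2)$. For $\gamma=\pm1$ put $B_\gamma=R^{\gamma+1}r^{-1}\cos(\mu(\theta-\pi/4))$. For $0\le\theta\le\pi/2$ this function is positive, and
$$\Delta B_\gamma=\Big(\frac{\gamma(\gamma+1)}{R^2}-\frac{\mu^2-1}{r^2}\Big)B_\gamma\le-\frac{\mu^2-3}{R^2}B_\gamma .\tag{7.1}$$
On the cone, the Jacobi field $A_x$ is a positive multiple of $(R/r)\cos\theta$. Both $R$ and $\theta$ have zero normal derivative on the cone's free boundary. Hence $R/r$ and $B_\gamma$ satisfy the Robin condition there.

Set $\tilde B_\gamma=B_\gamma-\varepsilon R^{\gamma-1}A$ with $\varepsilon$ small. On the closed positive phase of the cone, for $0\le\theta\le\pi/2$,
$$\tilde B_\gamma\ge cR^\gamma,\qquad\Delta\tilde B_\gamma\le-cR^{\gamma-2},\qquad(\partial_\nu-H)\tilde B_\gamma\ge cR^{\gamma-1}\ \text{ on the free boundary}.$$
The functions $\tilde B_\gamma$ are homogeneous and smooth in $\{r>0\}$. By the smooth convergence in Step 2, the same inequalities hold for $V$ in $\mathcal D\cap\{R\ge R_1\}$, with a smaller $c$ and a large $R_1$.

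Choose $C_1$ with $|w|\le C_1\tilde B_{-1}$ on $R=R_1$. Suppose $(\pm w-C_1\tilde B_{-1})/\tilde B_1$ were positive somewhere in $\mathcal D\cap\{R\ge R_1\}$. As it tends to $0$ at infinity, it would attain a positive maximum $\kappa$. The nonnegative function $C_1\tilde B_{-1}+\kappa\tilde B_1\mp w$ would then vanish at an interior point or a free boundary point. Either case contradicts the strict inequalities. So $w=O(1/R)$.

The Jacobi field $P=V_x+V_t$ is nonnegative on $\mathcal D$, and by Step 2 it is bounded below by a positive constant near infinity. The maximum principle and Hopf's lemma, applied to $V_x$ and $V_t$, show that $P>0$ on $\mathcal D\cap\{r>0\}$. Also $|w|\le rP$.

Thus $q=w/P$ extends continuously to $\mathcal D$, vanishes on both faces, and tends to $0$ at infinity. It solves (2.2), so $q\equiv0$. Therefore $V$ is axially symmetric. Its positive phase is $\{|y|<g(r)\}$ with $g(0)=1$, and $g'>0$ for $r>0$ because $V_x>0$ for $x>0$.

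**Step 4: the rate.** The Jacobi field $Z=V-X\cdot\nabla V$ is axially symmetric, even in $y$, and $o(R)$. Fix $\delta\in(0,1/2)$ and suppose that $R^\delta Z$ is unbounded.

For $\varepsilon>0$, let $X_\varepsilon$ maximize $|Z|/(R^{-\delta}+\varepsilon R)$ over $\overline{\{V>0\}}\cap\{R\ge1\}$. The maximum values tend to infinity as $\varepsilon\to0$, so $|X_\varepsilon|\to\infty$. By Schauder estimates, the functions $Z(|X_\varepsilon|\,\cdot)/Z(X_\varepsilon)$ subconverge to a nonzero Jacobi field $Z_\infty$ of $U_{AC}$. This field is axially symmetric and even, and
$$|Z_\infty|\le\max(R^{-\delta},R).\tag{7.2}$$

Expand $Z_\infty$ in the even, axially symmetric Robin eigenfunctions of $-\Delta_{\mathbb S^2}$ on the link. The coefficient of an eigenfunction with eigenvalue $\lambda\ne-1/4$ is a combination of the two powers $R^\gamma$ with $\gamma(\gamma+1)=\lambda$.

- On the link, $p=1/r$ satisfies the Robin condition and $\Delta_{\mathbb S^2}p=p/r^2\ge p$. So the first eigenvalue is at most $-1$. Its exponents are nonreal, with real part $-1/2$.
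- Every other such eigenfunction changes sign. Being even, it vanishes on the boundary of a strictly smaller band. The first Dirichlet eigenvalue of the whole link is $2$, with eigenfunction $A$. Hence $\lambda>2$, so one exponent exceeds $1$ and the other is below $-2$.

In every case (7.2) forces the coefficient to vanish. This contradicts $Z_\infty\ne0$, so $Z=O(R^{-\delta})$.

On the free boundary $Z=(g-rg')/\sqrt{1+g'^2}$, and $g'$ is bounded. Thus $(g/r)'=O(r^{-2-\delta})$. Since $g/r\to\sinh\omega$, integration gives $g=r\sinh\omega+O(r^{-\delta})$. ∎
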